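# The $L^2$-cohomology of configuration spaces with Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in all degrees, the reduced $L^2$ de Rham cohomology of the configuration space $\Gamma_X$ for a class of interacting measures $\mu$. The manifold $X$ is complete and of infinite volume, with no condition on its curvature or spectrum. If the Papangelou intensity of $\mu$ is bounded above and below, the cohomology is the tensor product of the graded Fock space over the $L^2$-harmonic forms of $X$ and the cohomology of a Koszul complex determined by $\mu$. For tail trivial $\mu$, we show that the second factor is trivial under a convexity condition which does not involve the activity. We deduce a vanishing theorem over $\mathbb R^d$, and a spectral gap in every degree over even-dimensional hyperbolic spaces. Examples include the Widom–Rowlinson gas at every activity, in an explicit range of temperatures.

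## 1 Introduction

The space $\Gamma_X$ of locally finite subsets of a Riemannian manifold $X$ is the state space of an infinite gas. Since [3] it has been treated as an infinite-dimensional Riemannian manifold, on which a probability measure $\mu$ plays the role of the volume. A sufficiently regular $\mu$ gives a complex of square-integrable differential forms, with reduced cohomology spaces $\mathcal H^n_\mu$. Throughout, $X$ is complete, connected and oriented, and its volume measure $m(dx)=dx$ is infinite.

Few complexes of this kind have been computed in infinite dimensions. Shigekawa proved vanishing theorems for Wiener space and for certain lattice spin systems [19]. For the Poisson measure $\pi$, Albeverio, Daletskii and Lytvynov [2] proved that
$$\mathcal H^n_\pi\simeq\mathcal A^n(X).\tag{1.1}$$
Here $\mathcal A(X)$ is the graded symmetric Fock space over the $L^2$-harmonic forms of positive degree on $X$, and $\mathcal A^n(X)$ is its part of degree $n$. Their proof separates variables in the Hodge–de Rham Laplacian, and they posed the case of Gibbs measures as an open problem.

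Albeverio, Daletskii, Kondratiev and Lytvynov [1] constructed the complex for measures with a Papangelou intensity $\rho$, which means that
$$\int\sum_{x\in\gamma}F(\gamma,x)\,\mu(d\gamma)=\iint F(\gamma+x,x)\,\rho(\gamma,x)\,dx\,\mu(d\gamma)\tag{1.2}$$
for all measurable $F\ge0$. We write $\gamma\pm x$ for adding or removing a point. They identified $\mathcal H^n_\mu$ with the kernel of the Hodge–de Rham Laplacian $\mathbf H^{\rm R}_{\mu,n}$, gave conditions under which the Bochner Laplacian has no kernel, and derived a Weitzenböck formula. This does not determine $\mathcal H^n_\mu$. The Weitzenböck remainder contains the Hessian of the energy, which has no sign, and over $\mathbb R^d$ there is no spectral gap to absorb it. Later work concerned von Neumann dimensions in the Poisson case and random Witten Laplacians on $X$ [4, 5]. To our knowledge, the spaces $\mathcal H^n_\mu$ have not been determined in all degrees for an interacting gas.

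We call $\mu$ *non-null* if $0<c_0\le\rho\le c_1<\infty$. For distinct $x,y\in\gamma$, put
$$r(\gamma;x,y)=\frac{\rho(\gamma-x,x)}{\rho(\gamma-x-y,x)}.$$
This is almost surely symmetric in $x,y$, and it equals $e^{-\phi(x,y)}$ for a pair potential $\phi$. Our main hypothesis is the following.

**(C)** There is $\kappa>0$ such that, for $\mu$-a.e. $\gamma$ and all finitely supported $v:\gamma\to\mathbb R$,
$$\sum_xv_x^2+\sum_{x\ne y}\big(1-r(\gamma;x,y)\big)v_xv_y\ge\kappa\sum_xv_x^2 .$$

**Theorem 1.1.** *Let $\mu$ be non-null.*

(a) *There are Hilbert spaces $\mathcal K^p_\mu$, the cohomology of the Koszul complex of Section 2.3, such that $\mathcal K^0_\mu$ contains the constants and*
$$\mathcal H^n_\mu\simeq\bigoplus_{p=0}^n\mathcal K^p_\mu\otimes\mathcal A^{n-p}(X),\qquad n\ge0.$$

(b) *If $\mu$ is tail trivial and satisfies* (C), *then $\mathcal H^n_\mu\simeq\mathcal A^n(X)$ for every $n$. A product $\omega_1\cdots\omega_k$ of harmonic forms corresponds to the class of*
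$$\gamma\mapsto\sum_{x_1,\dots,x_k\in\gamma\ \text{distinct}}\omega_1(x_1)\wedge\dots\wedge\omega_k(x_k).$$

The sign $\simeq$ denotes a bounded isomorphism with bounded inverse.

**Corollary 1.2.** *Let $\mu$ be as in Theorem 1.1*(b).

(i) *If $X=\mathbb R^d$, then $\operatorname{Ker}\mathbf H^{\rm R}_{\mu,n}=\{0\}$ for all $n\ge1$.*

(ii) *If the spaces of $L^2$-harmonic $j$-forms on $X$ have finite dimensions $b_j$, then*
$$\sum_{n\ge0}t^n\dim\mathcal H^n_\mu=\prod_{j\ \rm odd}(1+t^j)^{b_j}\prod_{j\ge2\ \rm even}(1-t^j)^{-b_j}.$$

(iii) *Suppose that the Hodge Laplacian of $X$ has no spectrum in some interval $(0,\lambda)$, in any degree. Then all differentials over $\Gamma_X$ have closed range, and each $\mathbf H^{\rm R}_{\mu,n}$, $n\ge0$, has no spectrum in some interval $(0,\lambda_n)$.*

By [12], part (iii) applies to the hyperbolic space of dimension $2k$. There, for $n\ge1$, the space $\mathcal H^n_\mu$ is infinite-dimensional if $k$ divides $n$, and zero otherwise.

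Our proof does not use the Laplacian $\mathbf H^{\rm R}_{\mu,n}$. Cohomology is unchanged when the norms are replaced by equivalent ones, and in suitable norms the interaction enters only through the commuting operators $D_xF(\gamma)=F(\gamma+x)-F(\gamma)$. These form a Koszul complex, as in Taylor's spectral theory [20]. Condition (C) says that the matrix of commutators $[D_x,D_y^*]$ is positive. Like convexity of a function, this property is unaffected by linear changes of the directions of differentiation. For this reason no spectral gap on $X$ is needed.

Bochner identities for the operators $D_x$ were used to study birth-and-death dynamics in [6, 15]. Kondratiev, Kuna and Ohlerich [14] found that positive definiteness of $1-e^{-\phi}$ gives those dynamics a gap at all activities. Our Lemma 3.1 is an unweighted relative of their identity; see [7, 10] for related notions of discrete log-concavity. Lemma 3.2 adapts the $L^2$ proof of Prékopa's theorem [8, 11] to point processes.

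Section 2 contains the tensor product decomposition and the proof of Theorem 1.1(a). Section 3 proves the vanishing theorem for the Koszul complex, and with it the remaining statements above. Section 4 treats the Widom–Rowlinson model, density-dependent interactions and pair potentials.

Gibbs measures of pair potentials, the main examples of [1], are not non-null, and for them our results are partial. For bounded repulsive potentials we show that $\mathcal A^n(X)$ embeds in $\mathcal H^n_\mu$. If the potential also belongs to the class of [14], we obtain the whole cohomology in a weighted norm, and in the original norm after adding an arbitrarily dilute ideal gas.

## 2 The de Rham complex as a tensor product

We write $\mathbb E$ for expectation, $\gamma_B=\gamma\cap B$, and $\mathcal O_c(X)$ for the family of nonempty relatively compact open sets. Hilbert spaces are real, and a subscript $a$ marks an algebraic tensor product or span.

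Let $\mu$ satisfy (1.2), and put
$$\rho^{(k)}(\gamma,\mathbf x)=\rho(\gamma,x_1)\rho(\gamma+x_1,x_2)\cdots\rho(\gamma+x_1+\dots+x_{k-1},x_k).$$
In Sections 2 and 3 we assume the following condition, which holds for every non-null measure.

**(R)** $0<\rho\le c_1$, and $M_k:=\operatorname{ess\,sup}_{\mathbf x\in X^k}\mathbb E[1/\rho^{(k)}(\gamma,\mathbf x)]<\infty$ for all $k$.

Iteration of (1.2) gives (see [1, Lemma 2.1])
$$\mathbb E\sum_{x_1,\dots,x_k\in\gamma\ \rm distinct}F(\gamma,\mathbf x)=\mathbb E\int_{X^k}F(\gamma+x_1+\dots+x_k,\mathbf x)\,\rho^{(k)}(\gamma,\mathbf x)\,d\mathbf x.\tag{2.1}$$
Hence $\rho^{(k)}$ is a.e. symmetric, and
$$\mathbb E\,t^{|\gamma_B|}\le e^{c_1(t-1)m(B)},\qquad t\ge1.\tag{2.2}$$
For $w_B=\sum_{x\in\gamma_B}1/\rho(\gamma-x,x)$ we also get
$$\mathbb E\int_B|F(\gamma+x)|\,dx=\mathbb E[w_B|F|],\qquad \mathbb Ew_B^2\le M_1m(B)+c_1^2M_2m(B)^2.\tag{2.3}$$
The inequality uses (2.1) and $\rho^{(2)}(\gamma,x,y)\le c_1\rho(\gamma+x,y)$.

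### 2.1 Differential forms

The space $L^2_\mu\Omega^n$ consists of the square-integrable sections $\gamma\mapsto W(\gamma)\in\wedge^n(\bigoplus_{x\in\gamma}T_xX)$. We normalize wedge products of orthonormal vectors to have length one. This differs from [1] only by a constant in each degree.

As in [1], the exterior differential $\mathbf d$ is first defined on a space $\mathcal E\Omega^n$. For $n\ge1$, it consists of the forms $W$ such that:

- $W(\gamma)=W(\gamma_K)$ for some compact $K$;
- the restriction of $W$ to $N$-point configurations extends to a smooth form on $X^N$, for each $N$;
- $W$ and its derivatives grow at most polynomially in $|\gamma_K|$.

The space $\mathcal E\Omega^0$ consists of the functions $g(\langle f_1,\gamma\rangle,\dots,\langle f_l,\gamma\rangle)$, where $g\in C_b^\infty(\mathbb R^l)$, $f_i\in C_0^\infty(X)$ and $\langle f,\gamma\rangle=\sum_{x\in\gamma}f(x)$. When $\mathbf d$ is closable, we put $\mathcal H^n_\mu=\operatorname{Ker}\bar{\mathbf d}_n/\overline{\operatorname{Im}\mathbf d_{n-1}}$.

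For smooth, compactly supported, homogeneous forms $\omega_i$ on $X$, of degree zero or higher, put
$$[\omega_1,\dots,\omega_N](\gamma)=\sum_{x_1,\dots,x_N\in\gamma\ \rm distinct}\omega_1(x_1)\wedge\dots\wedge\omega_N(x_N).$$
The empty bracket is $1$. The bracket is graded symmetric, and $\mathbf d$ acts on its entries by the Leibniz rule. Let $\mathcal P\Omega^n$ be the span of the brackets of degree $n$, and let $\mathcal P=\mathcal P\Omega^0$.

**Lemma 2.1.** *The graphs of $\mathbf d$ on $\mathcal E\Omega^n$ and on $\mathcal P\Omega^n$ have the same closure.*

*Proof.* For $n\ge1$ we have $\mathcal P\Omega^n\subset\mathcal E\Omega^n$. An element of $\mathcal P$ is a polynomial in finitely many $\langle f_i,\gamma\rangle$. By (2.2), smooth truncations of this polynomial converge to it in the graph norm.

Conversely, let $W\in\mathcal E\Omega^n$. We use Möbius inversion (the inverse $K$-transform of [13]) and put
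$$G_N(x_1,\dots,x_N)=\sum_{J\subset\{1,\dots,N\}}(-1)^{N-|J|}W(\{x_j:j\in J\}).$$
This is a smooth invariant form on $X^N$, supported in $K^N$, and $|G_N|+|dG_N|\le C2^N(1+N)^l$ for some $C,l$. We have
$$W(\gamma)=\sum_N\sum_{\xi\subset\gamma,\,|\xi|=N}G_N(\xi),$$
and the same formula holds for $\mathbf dW$ with $dG_N$ in place of $G_N$. The partial sums are bounded by $C3^{|\gamma_K|}(1+|\gamma_K|)^l$, so they converge in the graph norm by (2.2). Finally, each $G_N$ is a $C^1$-limit of sums of products $\omega_1(x_1)\wedge\dots\wedge\omega_N(x_N)$ with supports in a fixed compact set. By (2.2) again, this gives convergence in the graph norm. $\blacksquare$

In particular, $\mathcal P$ is dense in $L^2(\mu)$.

### 2.2 Hilbert complexes

A Hilbert complex [9] is a graded Hilbert space with a closed, densely defined differential $\mathsf d$ such that $\operatorname{Im}\mathsf d\subset\operatorname{Ker}\mathsf d$. Its Laplacian $\Box=\mathsf d^*\mathsf d+\mathsf d\mathsf d^*$ is self-adjoint, and $\operatorname{Ker}\Box$ is isomorphic to the reduced cohomology.

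**Lemma 2.2.** (a) *Given two Hilbert complexes, consider $\mathsf d'\otimes1+(-1)^{\deg}\otimes\mathsf d''$ on the algebraic tensor product of graded cores. Its closure defines a Hilbert complex, whose Laplacian is the closure of $\Box'\otimes1+1\otimes\Box''$.*

(b) *Let $\mathsf d_1\subset\mathsf d_2\subset\dots\subset\mathsf d$, where $\mathsf d_j$ is the differential of a Hilbert complex on a closed subspace with orthogonal projection $P_j$. If $\bigcup_jD(\mathsf d_j)$ is a core for $\mathsf d$, then $(1+\Box_j)^{-1}P_j\to(1+\Box)^{-1}$ strongly.*

*Proof.* Part (a) is standard; see [9]. Tensor products of vectors with bounded spectral support lie in the domains of the product differential and of its adjoint, and their span is invariant under both. On this span the Laplacian equals $\Box'\otimes1+1\otimes\Box''$, which is essentially self-adjoint there.

For (b), the orthogonal projections onto the graphs of $\mathsf d_j$ converge strongly to the projection onto the graph of $\mathsf d$. The diagonal entries of the latter are $(1+\mathsf d^*\mathsf d)^{-1}$ and $1-(1+\mathsf d\mathsf d^*)^{-1}$. Since $\mathsf d^*\mathsf d$ and $\mathsf d\mathsf d^*$ have orthogonal ranges, the difference of these entries is $(1+\Box)^{-1}$. The corresponding difference for $\mathsf d_j$ is $(1+\Box_j)^{-1}P_j$. $\blacksquare$

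Part (b) applies equally to differentials of degree $-1$.

### 2.3 The splitting theorem

Let $\mathfrak g$ be a Hilbert space graded in positive degrees. Its graded Fock space is $\mathcal F(\mathfrak g)=\bigoplus_{k\ge0}(\mathfrak g^{\otimes k})^{S_k}$, where exchanging two factors of odd degree produces a minus sign. The product is $\omega_1\cdots\omega_k=\sqrt{k!}\,\operatorname{Sym}(\omega_1\otimes\dots\otimes\omega_k)$, and
$$\mathcal F(\mathfrak g\oplus\mathfrak g')=\mathcal F(\mathfrak g)\otimes\mathcal F(\mathfrak g').$$
Only $k\le n$ contributes to the part $\mathcal F^n(\mathfrak g)$ of degree $n$. Put
$$\mathfrak h=\bigoplus_{j\ge1}L^2\Omega^j(X),\qquad \mathcal M^n=L^2(\mu)\otimes\mathcal F^n(\mathfrak h).$$

For a form $W$ over $\Gamma_X$, let $W_k(\gamma,\mathbf x)$ be its component having positive degree at each of $x_1,\dots,x_k\in\gamma$ and degree zero at all other points. Following [1, Proposition 2.3], put
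$$(IW)_k(\gamma,\mathbf x)=(k!)^{-1/2}W_k(\gamma+x_1+\dots+x_k,\mathbf x).$$
This is a bijection on measurable sections, and (2.1) gives
$$\|W\|^2_{L^2_\mu\Omega^n}=\sum_{k\le n}\mathbb E\int_{X^k}|(IW)_k|^2\rho^{(k)}\,d\mathbf x.\tag{2.4}$$
The norm of $\mathcal M^n$ is obtained by deleting the factor $\rho^{(k)}$. Thus $I^{-1}:\mathcal M^n\to L^2_\mu\Omega^n$ is bounded, and it is an isomorphism if $\mu$ is non-null. In general, $\mathcal M^n$ is a weighted $L^2$-space of forms.

If the $f_i$ are functions and the $\omega_i$ have positive degree, then
$$I[f_1,\dots,f_l,\omega_1,\dots,\omega_k]=[f_1,\dots,f_l]\otimes\omega_1\cdots\omega_k.$$
Consequently, on $I(\mathcal P\Omega^n)$,
$$I\mathbf dI^{-1}=\partial+1\otimes d_{\mathcal F}.\tag{2.5}$$
Here $d_{\mathcal F}$ is the graded derivation extending the exterior derivative of $X$, and
$$\partial\big([f_1,\dots,f_l]\otimes\Psi\big)=\sum_i[f_1,\dots,\widehat{f_i},\dots,f_l]\otimes(df_i)\Psi.\tag{2.6}$$
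In other words, $\partial(F\otimes\Psi)$ is the product of $\Psi$ with the differential of the function $x\mapsto D_xF(\gamma)$.

Let $\mathfrak e$ be the closure of $dC_0^\infty(X)$ in $L^2\Omega^1(X)$, so that $\mathcal F(\mathfrak e)=\wedge\mathfrak e$. We regard (2.6) as an operator in
$$\mathcal C=L^2(\mu)\otimes\wedge\mathfrak e$$
with domain $\mathcal P\otimes_a\wedge_a\mathfrak e$. It satisfies $\partial^2=0$.

This operator is closable. Indeed, let $G$ be bounded, $g\in C_0^\infty(X)$ and $h=d^*dg$. Integration by parts on $X$ and (1.2) give
$$\langle\partial F,G\otimes dg\rangle=\mathbb E\Big[F(\gamma)\sum_{x\in\gamma}\frac{h(x)G(\gamma-x)}{\rho(\gamma-x,x)}\Big],$$
and the sum belongs to $L^2(\mu)$ by (2.3). Expanding determinants, we see that every vector $G\otimes dg_0\wedge\dots\wedge dg_p$ lies in $D(\partial^*)$, which is therefore dense.

We call $(\mathcal C,\bar\partial)$ the *Koszul complex* of $\mu$. From now on $\Box$ denotes its Laplacian, and $\mathcal K^p_\mu$ the kernel of $\Box$ in degree $p$.

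**Theorem 2.3.** *The operator* (2.5) *is closable in $\mathcal M$. The resulting complex is the tensor product of $(\mathcal C,\bar\partial)$ and $(\mathcal F(\mathfrak h\ominus\mathfrak e),\bar d_{\mathcal F})$. Its reduced cohomology in degree $n$ is $\bigoplus_p\mathcal K^p_\mu\otimes\mathcal A^{n-p}(X)$.*

*Proof.* Let $\bar d$ be the closure in $\mathfrak h$ of the exterior derivative on smooth compactly supported forms. It vanishes on $\mathfrak e$, and its range lies in degrees at least two. Hence $\mathfrak h=\mathfrak e\oplus\mathfrak h'$, with $\mathfrak h'=\mathfrak h\ominus\mathfrak e$, is an orthogonal sum of Hilbert complexes. The Laplacian of $\mathfrak h'$ is the restriction of the Hodge Laplacian of $X$. Its kernel is the space of all harmonic forms of positive degree.

Products in the Fock space are continuous in each factor. We may therefore enlarge the domain of (2.5), without changing the closure of its graph, to
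$$\mathcal P\otimes_a\mathcal F_a(D(\bar d))=(\mathcal P\otimes_a\wedge_a\mathfrak e)\otimes_a\mathcal F_a(D(\bar d)\cap\mathfrak h').$$
On this domain (2.5) is the tensor product differential of Lemma 2.2(a).

Apply the same lemma to the tensor powers of $\mathfrak h'$. Symmetrization commutes with their differentials, so the Laplacian of $\mathcal F(\mathfrak h')$ is the sum of the Hodge Laplacians in the individual factors. Its kernel is $\mathcal A(X)$. Lemma 2.2(a) now shows that the harmonic space of $\mathcal M$ is $\operatorname{Ker}\Box\otimes\mathcal A(X)$. $\blacksquare$

*Proof of Theorem 1.1*(a). For non-null $\mu$, the map $I$ is an isomorphism in each degree. By Lemma 2.1 and Theorem 2.3, $\mathbf d$ is closable and $I$ carries its closure to the differential of $\mathcal M$. It therefore induces an isomorphism of the reduced cohomology spaces. $\blacksquare$

No differentiability of $\rho$ was needed. We next identify the Koszul cohomology in degree zero.

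**Proposition 2.4.** *Every element of $\mathcal K^0_\mu$ is tail measurable. In particular, $\mathcal K^0_\mu=\mathbb R$ if $\mu$ is tail trivial.*

*Proof.* Let $F_j\in\mathcal P$, $F_j\to F$ and $\partial F_j\to0$. By (2.3), along a subsequence and for a.e. $\gamma$, the functions $x\mapsto F_j(\gamma+x)$ converge in $L^1_{\rm loc}(X)$ to $F(\gamma+x)$, while their differentials tend to zero. Since $X$ is connected, $F(\gamma+x)=F'(\gamma)$ a.e. for some function $F'$.

Choose a set $B$ of volume one outside the compact set on which $F_j$ depends. By (2.3),
$$\mathbb E|F'-F_j|=\mathbb E\int_B|(F-F_j)(\gamma+x)|\,dx\le C\|F-F_j\|,$$
with $C$ independent of $j$. Thus $F'=F$. By (2.1), almost surely $F$ is unchanged by the removal of any finite number of points. Hence $F(\gamma)=F(\gamma_{X\setminus\Lambda})$ a.s. for every $\Lambda\in\mathcal O_c(X)$. $\blacksquare$

## 3 The vanishing theorem

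The differential is closed starting from local forms. To estimate its Laplacian, we therefore work with the marginals of $\mu$ in bounded regions. We first show that they inherit an integrated form of (C).

### 3.1 Convex measures

Let $Y$ be a set in $\mathcal O_c(X)$, or the disjoint union of two copies of such a set. Let $\ell$ be the measure on finite configurations in $Y$ given by $m^{\otimes N}/N!$ on the sector $\{|\eta|=N\}$.

A probability measure $\nu=j\,\ell$ is *admissible* if $\rho(\eta,x)=j(\eta+x)/j(\eta)$ is bounded above and $j$ is bounded away from zero on each sector. It satisfies (1.2) with this $\rho$. A function $F(\eta)$ or $U(\eta,x)$ is *finite* if it is square integrable and vanishes for large $|\eta|$.

The operator $D:L^2(\nu)\to L^2(\nu\otimes m)$, $(DF)(\eta,x)=D_xF(\eta)$, is bounded on each sector. Its adjoint on finite functions is
$$D^*U(\eta)=\sum_{x\in\eta}V_x(\eta)-\int_YU_x(\eta)\,dx,\qquad V_x(\eta)=\frac{U_x(\eta-x)}{\rho(\eta-x,x)},$$
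where $U_x=U(\cdot,x)$. Introduce the symmetric bilinear form
$$\mathfrak b(U,U')=\mathbb E_\nu\iint D_yU_x\;D_xU'_y\,dx\,dy.$$
For $a>0$, we say that $\nu$ is *$a$-convex* if
$$\|D^*U\|^2\ge\mathfrak b(U,U)+a\|U\|^2\quad\text{for all finite }U.\tag{3.1}$$

It suffices to check (3.1) for bounded finite $U$. By dominated convergence, $a$-convexity is therefore preserved under a.e. convergence of densities which are uniformly bounded above and below on each sector.

**Lemma 3.1.** *For admissible $\nu$ and finite $U$,*
$$\|D^*U\|^2-\mathfrak b(U,U)=\mathbb E_\nu\Big[\sum_xV_x^2+\sum_{x\ne y}\big(1-r(\eta;x,y)\big)V_xV_y\Big].$$
*In particular, if $\nu$ satisfies* (C) *and $\rho\le c_1$, then $\nu$ is $(\kappa/c_1)$-convex.*

*Proof.* Expand both terms on the left and use (1.2). Each contains the expression
$$\mathbb E_\nu\Big(\int U_x\,dx\Big)^2-2\,\mathbb E_\nu\iint U_x(\eta)U_y(\eta+x)\,dx\,dy.$$
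After cancelling it, we are left with
$$\mathbb E_\nu\Big(\sum_xV_x\Big)^2-\mathbb E_\nu\iint U_x(\eta+y)U_y(\eta+x)\,dx\,dy.$$
By (2.1), the last expectation equals
$$\mathbb E_\nu\sum_{x\ne y}\frac{U_x(\eta-x)\,U_y(\eta-y)}{\rho(\eta-x-y,x)\,\rho(\eta-y,y)}=\mathbb E_\nu\sum_{x\ne y}r(\eta;x,y)V_xV_y.$$
The final assertion follows from $\mathbb E_\nu\sum_xV_x^2=\mathbb E_\nu\int U_x^2/\rho\,dx\ge\|U\|^2/c_1$. $\blacksquare$

**Lemma 3.2.** *Let $\nu$ be admissible and $a$-convex on $Y$.*

(a) *If $\nu$ is non-null and $\Lambda\subset Y$ is open, then the law of $\eta_\Lambda$ is $a$-convex.*

(b) *If $Y=\Lambda\times\{1,2\}$, then the law of the configuration obtained by forgetting the labels is $(a/2)$-convex.*

*Proof.* In both cases the image measure $\nu_0$ is admissible. Let $\mathcal G$ be the $\sigma$-algebra generated by the image configuration, and let $U^0$ be a finite function for $\nu_0$. We shall lift $U^0$ to a function $U$ such that
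$$\mathbb E_\nu[D^*U\mid\mathcal G]=D^*U^0,\qquad\mathfrak b(U,U)=\mathfrak b(U^0,U^0),\tag{3.2}$$
where the right-hand sides refer to $\nu_0$. We shall also find a space of finite functions $U'$ such that
$$\langle U,U'\rangle=0,\qquad\mathfrak b(U,U')=0,\qquad\mathfrak b(U',U')\ge0,\tag{3.3}$$
and such that the functions $D^*U'$ are dense in $L^2(\mathcal G)^\perp$. We can then apply (3.1) to $U+U'$ and let $D^*(U+U')$ tend to $\mathbb E_\nu[D^*U\mid\mathcal G]$. This gives
$$\|D^*U^0\|^2\ge\mathfrak b(U^0,U^0)+a\|U\|^2.$$

(a) Put $U_x(\eta)=1_\Lambda(x)U^0_x(\eta_\Lambda)$, so that $\|U\|=\|U^0\|$. The first identity in (3.2) follows by pairing with functions of $\eta_\Lambda$, and the second is immediate.

Since $\nu$ is non-null,
$$\mathbb E_\nu\int F(\eta+x)^2\,dx\le c_0^{-1}\,\mathbb E_\nu\big[|\eta|F^2\big].\tag{3.4}$$
Thus both sides of (3.1) are continuous in the norm $\|(1+|\eta|)^{1/2}U\|$. We may take $U^0$ bounded, and then (3.1) applies to $U+U'$.

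Let $O=Y\setminus\Lambda$, write $D_OG=1_O(x)D_xG$, and take $U'=D_OG$ with $G$ finite. The functions $U$ and $U'$ have disjoint supports, and $D_yU_x=0$ for $y\in O$. This gives the two equalities in (3.3). Since the operators $D_x$ commute, $\mathfrak b(U',U')=\|D_OD_OG\|^2\ge0$.

It remains to prove density. The range of $L=D_O^*D_O$ on finite functions is orthogonal to $L^2(\mathcal G)$. Let $g$ be any function orthogonal to this range. The operator $L$ is a multiplication operator minus the operator $F\mapsto\int_OF(\eta+x)\,dx$ and its adjoint. By (3.4), these two operators have norm $O(\sqrt{N+1})$ on the $N$-th sector. Hence, for $\chi_k=\min\{1,(2-|\eta|/k)_+\}$, the commutator $[L,\chi_k]$ has norm $O(k^{-1/2})$. Since $Lg=0$ on each sector,
$$\|D_O(\chi_kg)\|^2=\langle[L,\chi_k]g,\chi_kg\rangle\to0.$$
Thus $D_Og=0$, and $g$ is $\mathcal G$-measurable.

(b) Put $U_{(x,i)}=\frac12U^0_x$, evaluated at the unlabelled configuration. Then (3.2) holds as before, and $\|U\|^2=\frac12\|U^0\|^2$. Let $\hat D_x=D_{(x,1)}-D_{(x,2)}$, and take $U'_{(x,i)}=(-1)^{i-1}\hat D_xG$ with $G$ finite.

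Neither $U_{(x,i)}$ nor $D_{(y,j)}U_{(x,i)}$ depends on $i,j$, whereas $U'_{(y,1)}+U'_{(y,2)}=0$. This gives the two equalities in (3.3). Moreover, $\mathfrak b(U',U')=\|\hat D\hat DG\|^2\ge0$.

Finally, $D^*U'=\hat D^*\hat DG$. The operator $\hat D^*\hat D$ preserves each sector and is bounded and symmetric there. Its kernel consists of the functions that are independent of the labels. Its range is therefore dense in $L^2(\mathcal G)^\perp$. $\blacksquare$

We return to the measure $\mu$. Write $\rho(\gamma,\eta)=\rho^{(N)}(\gamma,\mathbf x)$ for $\eta=\{x_1,\dots,x_N\}$. For $\Lambda\in\mathcal O_c(X)$, formula (2.1) gives
$$\mathbb EF=\mathbb E\Big[1_{\{\gamma_\Lambda=\varnothing\}}\int_{\Gamma_\Lambda}F(\gamma\cup\eta)\,\rho(\gamma,\eta)\,\ell(d\eta)\Big].\tag{3.5}$$
Thus the law $\mu_\Lambda$ of $\gamma_\Lambda$ has density $j_\Lambda(\eta)=\mathbb E[1_{\{\gamma_\Lambda=\varnothing\}}\rho(\gamma,\eta)]$. It satisfies
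$$j_\Lambda(\eta+x)\le c_1j_\Lambda(\eta),\qquad j_\Lambda(\varnothing)\ge e^{-c_1m(\Lambda)},\qquad j_\Lambda(\eta)\ge j_\Lambda(\varnothing)^2/M_{|\eta|},$$
the last by the Schwarz inequality. So $\mu_\Lambda$ is admissible. We call $\mu$ *$a$-convex* if every $\mu_\Lambda$ is $a$-convex.

**Proposition 3.3.** *A non-null, tail trivial measure satisfying* (C) *is $(\kappa/c_1)$-convex.*

*Proof.* Let $\Lambda\subset\Lambda_k\uparrow X$. By (3.5), the conditional law of $\gamma_{\Lambda_k}$ given $\gamma_{X\setminus\Lambda_k}=\xi$ has Papangelou intensity $\rho(\xi\cup\eta,x)$. For a.e. $\xi$, it is non-null and satisfies (C). By Lemmas 3.1 and 3.2(a), its marginal in $\Lambda$ is $(\kappa/c_1)$-convex.

By (3.5) again, this marginal has density
$$\mathbb E\big[1_{\{\gamma_\Lambda=\varnothing\}}\rho(\gamma,\eta)\ \big|\ \gamma_{X\setminus\Lambda_k}\big].\tag{3.6}$$
Backward martingale convergence, tail triviality and Fubini's theorem show that, almost surely, (3.6) tends to $j_\Lambda(\eta)$ for $\ell$-a.e. $\eta$. On the $N$-th sector these densities lie between $c_0^Ne^{-c_1m(\Lambda)}$ and $c_1^N$. Hence (3.1) passes to the limit. $\blacksquare$

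### 3.2 The Koszul complex in a bounded region

Fix $\Lambda\in\mathcal O_c(X)$. Let $\varphi_i\in H^1_0(\Lambda)$ be an orthonormal basis of $L^2(\Lambda)$ consisting of Dirichlet eigenfunctions, with eigenvalues $\lambda_i>0$. The forms $e_i=\lambda_i^{-1/2}d\varphi_i$ are an orthonormal basis of $\mathfrak e_\Lambda=\overline{dC_0^\infty(\Lambda)}$. Let $e_J$, with $J\subset\mathbb N$ finite, be the corresponding basis of $\wedge\mathfrak e_\Lambda$. Let $\epsilon_i$ be exterior multiplication by $e_i$, and put
$$\iota_i=\epsilon_i^*,\qquad D_i=\int_\Lambda\varphi_i(x)D_x\,dx.$$

Let $\mathcal P_\Lambda$ be the span of the brackets $[f_1,\dots,f_l]$ with $f_i\in C_0^\infty(\Lambda)$. In $\mathcal C_\Lambda=L^2(\mu_\Lambda)\otimes\wedge\mathfrak e_\Lambda\subset\mathcal C$, let $\partial_\Lambda$ be the closure of $\partial$ on $\mathcal P_\Lambda\otimes_a\wedge_a\mathfrak e_\Lambda$. On this domain
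$$\partial=\sum_i\lambda_i^{1/2}D_i\otimes\epsilon_i.\tag{3.7}$$
Define also $\delta=\sum_i\lambda_i^{1/2}D_i^*\otimes\iota_i$ on the span of the vectors $F\otimes e_J$ with $F$ finite.

Each $D_iF$ is defined sector by sector for every $F\in L^2(\mu_\Lambda)$, and each $e_J$-component of (3.7) is a finite sum. Thus $\delta^*$ is the operator (3.7) on its maximal domain, and $\partial_\Lambda\subset\delta^*$.

**Lemma 3.4.** *The operator $\partial_\Lambda$ is densely defined and equals $\delta^*$.*

*Proof.* Write $F(\eta)=\sum_{\xi\subset\eta}G(\xi)$ by Möbius inversion. Let $\Pi_lF$ be the part of this sum with $|\xi|=l$, and let $\Pi_{-1}=0$. Then $D_x\Pi_l=\Pi_{l-1}D_x$, and
$$T_sF(\eta):=\sum_ls^l\,\Pi_lF(\eta)=\sum_{\xi\subset\eta}s^{|\xi|}(1-s)^{|\eta\setminus\xi|}F(\xi).$$
For $t\ge0$, the bound $j_\Lambda(\eta+x)\le c_1j_\Lambda(\eta)$ gives
$$\mathbb E\sum_{\xi\subset\eta}t^{|\eta\setminus\xi|}|F(\xi)|^2\le e^{tc_1m(\Lambda)}\|F\|^2.\tag{3.8}$$

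For $s\in[0,1]$, Jensen's inequality and (3.8) bound $\|T_s\|$ uniformly. Since $T_sF\to F$ as $s\uparrow1$ for bounded $F$, we get $T_s\to1$ strongly.

For complex $s$ with $|s|\le s_0<1$, the Schwarz inequality gives
$$|T_sF(\eta)|^2\le\sum_{\xi\subset\eta}\Big(\frac4{1-s_0}\Big)^{|\eta\setminus\xi|}|F(\xi)|^2.$$
By (3.8) and Cauchy's formula, $\|\Pi_l\|\le C(s_0)s_0^{-l}$. Hence $\sum_ls^l\Pi_l$ converges in norm for $0\le s<1$.

Let $W\in D(\delta^*)$. Then $\delta^*\Pi_lW=\Pi_{l-1}\delta^*W$. Therefore $\sum_ls^l\Pi_lW$ converges to $T_sW$ in the graph norm, and $T_sW\to W$ in the graph norm as $s\uparrow1$. We may thus assume that $W=\Pi_lW$.

The map $G\mapsto\sum_{\xi\subset\eta,\,|\xi|=l}G(\xi)$ is an isomorphism from the symmetric functions in $L^2(\Lambda^l)$ onto the range of $\Pi_l$. It is bounded by the Schwarz inequality and (3.8) with $t=2$. Its inverse is restriction to the $l$-th sector, which is bounded by admissibility.

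In the equivalent norm obtained in this way, the vectors
$$[\varphi_{i_1},\dots,\varphi_{i_l}]\otimes e_J,\qquad i_1\le\dots\le i_l,\tag{3.9}$$
form an orthogonal basis. The operator (3.7) replaces one $\varphi_i$ by $\lambda_i^{1/2}e_i$, so it preserves the combined multiset of indices. It therefore commutes with the projections onto the span of the basis vectors whose indices are all at most $q$. Letting $q\to\infty$, we approximate $W$ in the graph norm by finite combinations of the vectors (3.9).

Each of these vectors belongs to $D(\partial_\Lambda)$, because $\varphi_i$ is an $H^1$-limit of functions in $C_0^\infty(\Lambda)$. Hence $\partial_\Lambda=\delta^*$. The same approximations, applied to an arbitrary $W\in\mathcal C_\Lambda$ in the norm of $\mathcal C_\Lambda$, show that the domain is dense. $\blacksquare$

Let $\Box_\Lambda$ be the Laplacian of $\partial_\Lambda$. Let $B_\Lambda$ be the self-adjoint operator in $\mathcal C_\Lambda$ which multiplies $F\otimes e_J$ by $\sum_{i\in J}\lambda_i$.

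**Proposition 3.5.** *If $\mu_\Lambda$ is $a$-convex, then $(1+\Box_\Lambda)^{-1}\le(1+aB_\Lambda)^{-1}$.*

*Proof.* Fix $q$ and work in $L^2(\mu_\Lambda)\otimes\wedge\operatorname{span}\{e_1,\dots,e_q\}$. On finite vectors, let $\partial_q$ and $\delta_q$ be given by the terms $i\le q$ of the sums defining $\partial$ and $\delta$. For finite $W$, put $U_i=\lambda_i^{1/2}\iota_iW$. The anticommutation relations for $\epsilon_i$ and $\iota_j$ give
$$\|\partial_qW\|^2=\sum_{i\le q}\lambda_i\|D_iW\|^2-\sum_{i,j\le q}\langle D_iU_j,D_jU_i\rangle.$$
Consider the vector-valued function $U(\eta,x)=\sum_{i\le q}U_i(\eta)\varphi_i(x)$. The double sum above equals $\mathfrak b(U,U)$, and $\delta_qW=D^*U$. Applying (3.1) to each component of $U$, we obtain
$$\|\partial_qW\|^2+\|\delta_qW\|^2\ge a\sum_{i\le q}\|U_i\|^2=a\langle W,B_\Lambda W\rangle.\tag{3.10}$$

The left side equals $\|QW\|^2$, where $Q=\partial_q+\delta_q$. We claim that $Q$ is essentially self-adjoint. Write
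$$D_iF=\int\varphi_i(x)F(\eta+x)\,dx-F\int\varphi_i\,dx.$$
The second terms contribute a bounded symmetric operator to $Q$. The rest of $Q$ preserves the sum of the particle number and the degree, and it is bounded and symmetric for each value of this sum. This proves the claim.

The symmetric operator $\bar\delta_q+\delta_q^*$ extends $Q$, so it is contained in $\bar Q$. By (3.10), the Laplacian $\Box_q$ of $\bar\delta_q$ therefore satisfies $(1+\Box_q)^{-1}\le(1+aB_\Lambda)^{-1}$ on the subspace considered.

The operators $\bar\delta_q$ increase with $q$, and the union of their domains is a core for $\bar\delta$. By Lemma 3.4, $\bar\delta=\partial_\Lambda^*$, so the Laplacian of $\bar\delta$ is $\Box_\Lambda$. The assertion follows from Lemma 2.2(b). $\blacksquare$

### 3.3 Passage to the whole manifold

Let $\Delta_{\mathfrak e}=dd^*$ be the Hodge Laplacian of $X$ restricted to $\mathfrak e$. It is injective, since $dC_0^\infty(X)$ is dense in $\mathfrak e$. Let $B$ be its second quantization in $\mathcal C$, so that $e^{-tB}=1\otimes(e^{-t\Delta_{\mathfrak e}})^{\otimes p}$ in degree $p$.

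**Theorem 3.6.** *If $\mu$ satisfies* (R) *and is $a$-convex, then $\Box\ge aB$ in the sense of quadratic forms. In particular, $\mathcal K^p_\mu=\{0\}$ for every $p\ge1$.*

*Proof.* Let $\Lambda_j\uparrow X$. Let $P_j$ and $p_j$ be the orthogonal projections onto $\mathcal C_{\Lambda_j}$ and $\mathfrak e_{\Lambda_j}$. The operators $\partial_{\Lambda_j}$ increase, and the union of their domains is a core for $\bar\partial$. By Lemma 2.2(b),
$$(1+\Box_{\Lambda_j})^{-1}P_j\to(1+\Box)^{-1}\quad\text{strongly}.$$

Apply the same lemma to the two-term complexes $d:L^2(\Lambda_j)\to\mathfrak e_{\Lambda_j}$, with domains $H^1_0(\Lambda_j)$. Their Laplacians $\Delta_j$ in degree one are given by $\Delta_je_i=\lambda_ie_i$, in the notation of Section 3.2 for $\Lambda_j$. We get $(1+\Delta_j)^{-1}p_j\to(1+\Delta_{\mathfrak e})^{-1}$ strongly. By the continuous functional calculus, $e^{-t\Delta_j}p_j\to e^{-t\Delta_{\mathfrak e}}$ strongly for $t>0$. Taking tensor powers and then Laplace transforms, we obtain
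$$(1+aB_{\Lambda_j})^{-1}P_j\to(1+aB)^{-1}\quad\text{strongly}.$$

Proposition 3.5 now gives $(1+\Box)^{-1}\le(1+aB)^{-1}$, which is equivalent to $\Box\ge aB$. The operator $B$ is injective in every positive degree. $\blacksquare$

*Proof of Theorem 1.1*(b). By Proposition 3.3 and Theorem 3.6, $\mathcal K^p_\mu=\{0\}$ for $p\ge1$. By Proposition 2.4, $\mathcal K^0_\mu=\mathbb R$. Theorem 2.3 then shows that the harmonic space of $\mathcal M$ is $1\otimes\mathcal A(X)$. The form displayed in the theorem is $I^{-1}(1\otimes\omega_1\cdots\omega_k)$. $\blacksquare$

*Proof of Corollary 1.2.* There are no nonzero $L^2$-harmonic forms on $\mathbb R^d$, which gives (i). The product in (ii) is the Poincaré series of $\mathcal A(X)$.

In (iii) we have $\Delta_{\mathfrak e}\ge\lambda$, so $\Box\ge a\lambda$ in positive degrees. The nonzero spectrum of $\Box$ in degree zero is contained in its spectrum in degree one. By Theorem 2.3 and Lemma 2.2(a), the Laplacian of $\mathcal M$ has no spectrum in $(0,\min\{\lambda,a\lambda\})$. Hence its differentials have closed range. This property is preserved by $I^{-1}$, and it is equivalent to the stated property of the operators $\mathbf H^{\rm R}_{\mu,n}$. $\blacksquare$

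## 4 Examples

Fix $R>0$, let $B_x$ be the closed ball of radius $R$ about $x$, and assume that
$$v=\sup_xm(B_x)<\infty.$$
The intensities below are bounded and of finite range. For such intensities, measures satisfying (1.2) exist, they are exactly the Gibbs measures, and the extremal ones are tail trivial [16, 17]. The activity $z>0$ is arbitrary throughout.

Since $r$ is symmetric, (C) holds whenever
$$\sum_{y\in\gamma-x}|1-r(\gamma;x,y)|\le1-\kappa\quad\text{for all }\gamma\text{ and }x\in\gamma.\tag{4.1}$$

### 4.1 The Widom–Rowlinson model

The energy of this model [21], also called the area interaction, is $\beta$ times the volume covered by the balls $B_x$, $x\in\gamma$. Thus
$$\rho(\gamma,x)=z\exp\Big[-\beta\,m\Big(B_x\setminus\bigcup_{y\in\gamma}B_y\Big)\Big].$$
On $\mathbb R^d$, $d\ge2$, it has a phase transition for large $\beta$ [18].

**Theorem 4.1.** *Theorem 1.1*(a) *applies to every Gibbs measure of this model, for all $z>0$ and $\beta\in\mathbb R$. If $-1<\beta v<\log2$, then Theorem 1.1*(b) *and Corollary 1.2 apply to every extremal Gibbs measure.*

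*Proof.* We have $|\log(\rho/z)|\le|\beta|v$, so the measure is non-null. Moreover, $r(\gamma;x,y)=e^{\beta w_{xy}}$, where $w_{xy}$ is the volume of the part of $B_x\cap B_y$ covered by no other ball of the configuration. For fixed $x$, these parts are disjoint subsets of $B_x$, so $\sum_yw_{xy}\le v$. The sum in (4.1) is therefore at most $e^{\beta v}-1$ if $\beta\ge0$, and at most $|\beta|v$ if $\beta\le0$. $\blacksquare$

### 4.2 Density-dependent interactions

Let $J$ be measurable, with $0\le J(x,w)\le1_{B_x}(w)$, and put $s_\gamma(w)=\sum_{x\in\gamma}J(x,w)$. Let $\theta\in C^2[0,\infty)$ satisfy $|\theta'(s)|\le L$ and $(2+s)|\theta''(s)|\le L$. The energy $\beta\int\theta(s_\gamma(w))\,dw$ gives
$$\rho(\gamma,x)=z\exp\Big[-\beta\int\big(\theta(s_\gamma(w)+J(x,w))-\theta(s_\gamma(w))\big)\,dw\Big].$$
If $\theta$ is quadratic on an initial interval, this is a pair interaction which saturates at high density.

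**Proposition 4.2.** *Every Gibbs measure of this interaction is non-null. It satisfies* (C) *if $|\beta|Lv<\log2$.*

*Proof.* We have $|\log(\rho/z)|\le|\beta|Lv$. The quantity $-\log r$ is $\beta$ times the integral of a second difference of $\theta$, whose arguments are at least $s_\gamma(w)-2$. Hence, with the convention $0/0=0$,
$$|\log r(\gamma;x,y)|\le|\beta|L\int\frac{J(x,w)J(y,w)}{s_\gamma(w)}\,dw.$$
The sum over $y$ is at most $|\beta|Lv$. So the sum in (4.1) is at most $e^{|\beta|Lv}-1$. $\blacksquare$

### 4.3 Pair potentials

Let $\phi$ be symmetric and measurable, with $0\le\phi(x,y)\le b\,1_{B_x}(y)$, and let
$$\rho(\gamma,x)=z\exp\Big[-\sum_{y\in\gamma}\phi(x,y)\Big].$$
Condition (R) follows from (2.2), because
$$1/\rho^{(k)}(\gamma,\mathbf x)\le z^{-k}\exp\Big[bk^2+bk\,\Big|\gamma\cap\bigcup_iB_{x_i}\Big|\Big].$$
Let $\mu*\pi_\varepsilon$ denote the law of the union of a configuration with law $\mu$ and an independent Poisson configuration of intensity $\varepsilon m$.

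**Theorem 4.3.** *Let $\mu$ be a Gibbs measure for $\phi$.*

(a) *If $\mathbf d$ is closable in $L^2_\mu\Omega^n$ for all $n$, as it is for the smooth potentials of* [1, Section 4], *then $\mathcal A^n(X)$ embeds as a closed subspace of $\mathcal H^n_\mu$.*

*Suppose now that $\mu$ is extremal and that $1-e^{-\phi}$ is a positive definite kernel.*

(b) *For every $\varepsilon>0$ and every $n$, $\mathcal H^n_{\mu*\pi_\varepsilon}\simeq\mathcal A^n(X)$.*

(c) *The reduced cohomology of the weighted complex $\mathcal M$ of $\mu$ itself is $\mathcal A(X)$.*

*Proof.* (a) By Theorem 2.3 and (2.4), $\Psi\mapsto I^{-1}(1\otimes\Psi)$ maps $\mathcal A^n(X)$ boundedly into the closed forms. For $W\in L^2_\mu\Omega^n$, let $\sigma W$ be the orthogonal projection of $\mathbb E[IW]$ onto $\mathcal A^n(X)$. The map $\sigma$ is bounded, since
$$|\mathbb E(IW)_k|^2\le M_k\,\mathbb E\big[\rho^{(k)}|(IW)_k|^2\big].$$
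By (2.5), each term of $I\mathbf dW$ with $W\in\mathcal P\Omega^{n-1}$ contains an exact factor. Thus $\sigma$ vanishes on $\overline{\operatorname{Im}\mathbf d}$, and it induces a bounded left inverse on cohomology.

(b) The measure $\mu*\pi_\varepsilon$ satisfies (1.2). Its intensity is $\varepsilon$ plus the conditional expectation of $\rho$ given the union, and so lies in $[\varepsilon,\varepsilon+z]$. It is tail trivial, because the product of two tail trivial measures is tail trivial. We show that it is convex.

Let $\Lambda\subset\Lambda_k\uparrow X$, and let $\nu_k$ be the conditional law of $\gamma_{\Lambda_k}$ under $\mu$, given the configuration outside $\Lambda_k$. Regard $\nu_k\otimes\pi_\varepsilon$ as an admissible measure on $\Lambda_k\times\{1,2\}$. Its matrix in (C) is block diagonal. The Poisson block is the identity. The other block is the nonnegative definite matrix $(1-e^{-\phi(x,y)})_{x,y}$ plus the diagonal matrix with entries $e^{-\phi(x,x)}$. Hence (C) holds with $\kappa=e^{-b}$.

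Apply Lemma 3.1, then Lemma 3.2(b), and then Lemma 3.2(a) to the non-null measure $\nu_k*\pi_\varepsilon$. We find that the marginal of $\nu_k*\pi_\varepsilon$ in $\Lambda$ is $a_\varepsilon$-convex, with $a_\varepsilon=e^{-b}/(2z+2\varepsilon)$. Its density is
$$e^{-\varepsilon m(\Lambda)}\sum_{\xi\subset\eta}\varepsilon^{|\eta\setminus\xi|}j_k(\xi),\tag{4.2}$$
where $j_k$ is given by (3.6). As in Proposition 3.3, almost surely $j_k\to j_\Lambda$ a.e. On the $N$-th sector, (4.2) lies between $\varepsilon^Ne^{-(z+\varepsilon)m(\Lambda)}$ and $(z+\varepsilon)^N$. Therefore $\mu*\pi_\varepsilon$ is $a_\varepsilon$-convex. The assertion follows from Theorems 1.1(a) and 3.6 and Proposition 2.4.

(c) Replace $j_k$ by $j_\Lambda$ in (4.2) and let $\varepsilon\downarrow0$. For $\varepsilon\le1$, these densities are at least $e^{-m(\Lambda)}j_\Lambda$, and they converge to $j_\Lambda$. Thus $\mu$ is $a_1$-convex. Now apply Theorems 2.3 and 3.6 and Proposition 2.4. $\blacksquare$

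**Example.** On $\mathbb R^d$, let $\psi\ge0$ be smooth, even and compactly supported, with $\int\psi^2<1$. The potential $\phi(x,y)=-\log(1-\psi*\psi(x-y))$ belongs to the class introduced in [14] and satisfies the hypotheses of Theorem 4.3. Both its strength and the activity may be arbitrarily large.

**Remark 4.4.** We do not know whether Theorem 4.3(b) holds at $\varepsilon=0$, where the two norms compared in (2.4) cease to be equivalent. We also leave open the determination of $\mathcal K^p_\mu$, $p\ge1$, for non-convex measures such as the Widom–Rowlinson gas at low temperature.

## References

1. S. Albeverio, A. Daletskii, Yu. Kondratiev, E. Lytvynov, Laplace operators in deRham complexes associated with measures on configuration spaces, *J. Geom. Phys.* 47 (2003), 259–302.
2. S. Albeverio, A. Daletskii, E. Lytvynov, De Rham cohomology of configuration spaces with Poisson measure, *J. Funct. Anal.* 185 (2001), 240–273.
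3. S. Albeverio, Yu. Kondratiev, M. Röckner, Analysis and geometry on configuration spaces, *J. Funct. Anal.* 154 (1998), 444–500; The Gibbsian case, ibid. 157 (1998), 242–291.
4. S. Albeverio, A. Daletskii, $L^2$-Betti numbers of infinite configuration spaces, *Publ. Res. Inst. Math. Sci.* 42 (2006).
5. S. Albeverio, A. Daletskii, A. Kalyuzhnyi, Random Witten Laplacians: traces of semigroups, $L^2$-Betti numbers and index, *J. Eur. Math. Soc.* 10 (2008), 571–599.
6. A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, *J. Funct. Anal.* 232 (2006), 222–258.
7. P. Brändén, J. Huh, Lorentzian polynomials, *Ann. of Math.* 192 (2020), 821–891.
8. H. J. Brascamp, E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, *J. Funct. Anal.* 22 (1976), 366–389.
9. J. Brüning, M. Lesch, Hilbert complexes, *J. Funct. Anal.* 108 (1992), 88–132.
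10. Z. Chen, S. Wang, High-dimensional ultra-log-concave distributions, arXiv:2609.23994.
11. D. Cordero-Erausquin, On Berndtsson's generalization of Prékopa's theorem, *Math. Z.* 249 (2005), 401–410.
12. H. Donnelly, The differential form spectrum of hyperbolic space, *Manuscripta Math.* 33 (1981), 365–385.
13. Yu. Kondratiev, T. Kuna, Harmonic analysis on configuration space I, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* 5 (2002), 201–233.
14. Yu. Kondratiev, T. Kuna, N. Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials, *Electron. J. Probab.* 18 (2013); arXiv:1103.5079.
15. Yu. Kondratiev, E. Lytvynov, Glauber dynamics of continuous particle systems, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005), 685–702.
16. X. X. Nguyen, H. Zessin, Integral and differential characterizations of the Gibbs process, *Math. Nachr.* 88 (1979), 105–115.
17. C. Preston, *Random Fields*, Lecture Notes in Math. 534, Springer, 1976.
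18. D. Ruelle, Existence of a phase transition in a continuous classical system, *Phys. Rev. Lett.* 27 (1971), 1040–1041.
19. I. Shigekawa, De Rham–Hodge–Kodaira's decomposition on an abstract Wiener space, *J. Math. Kyoto Univ.* 26 (1986), 191–202; Witten Laplacian on a lattice spin system, *Astérisque* 328 (2009).
20. J. L. Taylor, A joint spectrum for several commuting operators, *J. Funct. Anal.* 6 (1970), 172–191.
21. B. Widom, J. S. Rowlinson, New model for the study of liquid–vapor phase transitions, *J. Chem. Phys.* 52 (1970), 1670–1684.
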